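\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Two equally weighted poles]{Coman's conjecture fails for two equally weighted poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic question about Lelong's pluricomplex Green function with several poles \cite{Lelong} is which analytic discs suffice to compute it. We study this question when all weights are equal to one.

Let $\Omega$ be a domain in $\C^n$, $n\ge2$, and let $S=\{a_1,\dots,a_N\}\subset\Omega$. Write $\mathcal G_S$ for the family of plurisubharmonic functions $U\le0$ on $\Omega$ such that $U(z)\le\log\|z-a_j\|+O(1)$ near each $a_j$. The Green function is
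$$
G_S(z):=\sup\{U(z):U\in\mathcal G_S\}.
$$
With $\D$ the unit disc, Coman's Lempert function \cite{Coman} is
$$
\ell_S(z):=\inf\Big\{\sum_{j=1}^N\log|\zeta_j| : f\in\mathcal O(\D,\Omega),\ f(0)=z,\ f(\zeta_j)=a_j,\ 1\le j\le N\Big\}.
$$
One always has $G_S\le\ell_S$.

By Lempert's theorem \cite{Lempert}, the two functions agree when $\Omega$ is convex and $N=1$. They also agree for two poles in the ball (Coman \cite{Coman}, see also Edigarian and Zwonek \cite{EZ}), and Coman conjectured that they agree in all bounded convex domains. Counterexamples with unequal weights were given by Carlehed and Wiegerinck \cite{CW} and by Wikstr\"om \cite{Wik}. For equal weights, Thomas and Trao \cite{TT} found one with four poles in the bidisc (see also \cite{NZ}). Thomas \cite{Thomas} lowered the number of poles to three, by an argument which applies to any bounded domain. For two equal weights the subsequent results were positive: equality holds in the bidisc (Kosi\'nski, Thomas and Zwonek \cite{KTZ}) and in all polydiscs (Kosi\'nski \cite{Kos}). To our knowledge, the case of two equal weights in a general convex domain had remained open.

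Our main purpose is to settle this last case: \emph{the conjecture is false for two equally weighted poles, in every dimension $n\ge 2$}. It fails, for instance, for
$$
\Omega=\{|z_1|+|z_2|<1\},\qquad S=\{(a,0),(-a,0)\},\qquad 0<a<1
$$
(Theorem \ref{ellipsoid}). It fails in strongly convex domains with real analytic boundary which are arbitrarily $C^2$-close to the ball (Theorem \ref{smooth}). It also fails for an open and dense set of bounded convex domains (Theorem \ref{generic}). By Lempert's theorem, the number of poles cannot be lowered further.

The failure cannot be repaired by letting the discs visit the poles several times. Let $\ell_S^k$ be the analogue of $\ell_S$ in which up to $k$ preimages of the poles are counted (Definition \ref{defk}). By Poletsky's formula \cite{Pol}, \cite{LS}, $\ell_S^k$ decreases to $G_S$. Thomas \cite[Question 4]{Thomas} asked whether some finite $k$ is enough, and in particular whether $k=4$ is enough for three poles in the ball. In the examples of Theorems \ref{ellipsoid} and \ref{smooth} there is a nonempty open set on which
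\begin{equation}\label{gap}
G_S(z)<\ell_S^k(z)\quad\text{for every }k .
\end{equation}
These examples include the ball with any number $N\ge3$ of poles, so the answer is negative. We also give three explicit poles in the bidisc for which \eqref{gap} holds along an explicit curve (Theorem \ref{bidisc}). If the poles may depend on $k$, then $\ell_S^k\not\equiv G_S$ occurs with three poles in every bounded domain with $C^2$ boundary (Theorem \ref{generic}). It occurs with four poles, and an arbitrarily large difference, in every bounded domain (Theorem \ref{four}).

We do not characterize the convex domains in which equality holds for all pairs of poles; in particular, we do not know whether it holds in a $C^\infty$ neighborhood of the ball. Nor do we know whether three poles give $\ell_S^k\not\equiv G_S$, for each $k$, in every bounded domain.

The main counterexample does not come from colliding poles, as those of \cite{TT} and \cite{Thomas} do. Its mechanism is due to Ross and Witt Nystr\"om \cite{RWN}. They related a homogeneous Monge--Amp\`ere equation on $\mathbb P^1\times\overline\D$ to a planar obstacle problem, the Hele-Shaw flow, by a Legendre transform, and showed that multiply connected flow domains obstruct harmonic discs. We carry this over to Green functions of Hartogs domains. The new point is that, with two poles, a hole can form although the domain is convex.

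Section \ref{defns} contains the definitions, and Section \ref{extdiscs} two compactness results. Section \ref{obstacle} deals with the obstacle problem and uses only one complex variable. Section \ref{examples}, which is independent of it, treats the bidisc and arbitrary bounded domains. The two-pole counterexamples and their consequences are in Section \ref{mcex}.

\section{Definitions}\label{defns}

For $\xi\in\D$ we put $m_\xi(\zeta):=(\xi-\zeta)/(1-\bar\xi\zeta)$. Unimodular constants count as Blaschke products of degree $0$. We use the standard fact that $G_S$ itself belongs to $\mathcal G_S$, and we write $G_{S,\Omega}$, $\ell^k_{S,\Omega}$ when the domain has to be specified.

\begin{defn}\label{defk}
Let $z\in\Omega\setminus S$. Let $f\in\mathcal O(\D,\Omega)$ with $f(0)=z$, and let $B$ be a finite Blaschke product. The pair $(f,B)$ is \emph{admissible at $z$} if, at each zero $\zeta_0$ of $B$, we have $f(\zeta_0)\in S$ and $f-f(\zeta_0)$ vanishes at least to the same order as $B$. For $k\ge1$,
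$$
\ell_S^k(z):=\inf\{\log|B(0)| : (f,B)\text{ is admissible at }z,\ \deg B\le k\}.
$$
An admissible pair is \emph{extremal} if $\log|B(0)|=G_S(z)$. We call $z$ a \emph{gap point} for $S$ if \eqref{gap} holds.
\end{defn}

Equivalently, $(f,B)$ is admissible when $(P\circ f)/B$ is holomorphic for every polynomial $P$ vanishing on $S$. Since $\ell_S^N\le\ell_S$, we have $G_S<\ell_S$ at every gap point. For one pole, the functions $\ell^k_S$ were studied by Nikolov and Zwonek \cite{NZ}, who showed that they decrease strictly with $k$ in bounded multiply connected plane domains.

\begin{lemma}\label{schwarz}
If $U\in\mathcal G_S$ and $(f,B)$ is admissible at $z$, then $U\circ f\le\log|B|$. If equality holds at $0$, it holds on $\D$. In particular $G_S\le\ell_S^k$.
\end{lemma}

\begin{proof}
The function $U\circ f-\log|B|$ is subharmonic off the zeros of $B$ and bounded above near them, so it extends subharmonically to $\D$. Its upper limits at $\partial\D$ are at most $0$. Apply the maximum principle.
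\end{proof}

\section{Existence of extremal discs}\label{extdiscs}

\begin{lemma}\label{compact}
Let $\Omega$ be taut and $z\in\Omega\setminus S$. Any sequence of pairs $(f_j,B_j)$ admissible at $z$, with $\deg B_j\le k$, has a subsequence converging locally uniformly to an admissible pair $(f,B)$ with $\deg B\le k$. Consequently, if there is no extremal pair at $z$, then $z$ is a gap point.
\end{lemma}

\begin{proof}
By tautness we may assume that $f_j\to f\in\mathcal O(\D,\Omega)$. We may also assume that $B_j\to B$, a Blaschke product of degree at most $k$, because a factor whose zero tends to $\partial \D$ has a unimodular constant as a subsequential limit. If $P$ vanishes on $S$, the holomorphic functions $(P\circ f_j)/B_j$ converge uniformly on each circle $|\zeta|=r<1$ free of zeros of $B$, hence inside it. So $(f,B)$ is admissible. Thus each infimum $\ell_S^k(z)$ is attained, which gives the last assertion.
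\end{proof}

\begin{prop}\label{stable}
Let $\Omega$ be a convex domain, and let $\Omega_j$ be domains contained in one taut domain. Assume that each compact subset of $\Omega$ lies in $\Omega_j$ for large $j$, and that each compact subset of $\C^n\setminus\overline\Omega$ misses $\Omega_j$ for large $j$. If $G_{S,\Omega}(z)<\ell^k_{S,\Omega}(z)$, then $G_{S,\Omega_j}(z)<\ell^k_{S,\Omega_j}(z)$ for large $j$.
\end{prop}

\begin{proof}
Exhaust $\Omega$ by relatively compact subdomains. Their Green functions decrease to a member of the family $\mathcal G_S$ of $\Omega$, and each subdomain lies in $\Omega_j$ for large $j$. Hence $\limsup G_{S,\Omega_j}(z)\le G_{S,\Omega}(z)$.

Now apply Lemma \ref{compact}, in the common taut domain, to pairs which realize $\ell^k_{S,\Omega_j}(z)$ up to $1/j$. Any limit disc takes its values in $\overline\Omega$ and has its center in $\Omega$, so by convexity it takes its values in $\Omega$. Hence $\liminf\ell^k_{S,\Omega_j}(z)\ge\ell^k_{S,\Omega}(z)$.
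\end{proof}

\section{Making a hole}\label{obstacle}

By an \emph{obstacle} we mean a continuous subharmonic function $\Phi:\D\to\mathbb R$ which is of class $C^1$ on $\D\setminus\{0\}$ and tends to $+\infty$ at $\partial\D$. Let $A\subset\D$ be finite and nonempty, and put $\Lambda:=\sum_{a\in A}\log|m_a|$. For $s\ge0$, let $\mathcal F_s$ be the family of subharmonic functions $w\le\Phi$ on $\D$ such that $w-s\Lambda$ is bounded above near $A$. It contains $\Phi+s\Lambda$. Set
$$
w_s:=\sup\mathcal F_s,\qquad W_s:=\{w_s<\Phi\}.
$$
Thus $w_0=\Phi$. The sets $W_s$ form the Hele-Shaw flow with sources at $A$. The following properties are standard, compare \cite{RWN}.

\begin{lemma}\label{basic}
{\rm(a)} $w_s\in\mathcal F_s$, and $W_s$ is open. The function $w_s$ is harmonic on $W_s\setminus A$ and continuous on $\D\setminus A$.

{\rm(b)} On $\D\setminus A$, $w_s$ is concave in $s$, and $w_s+\eta\Lambda\le w_{s+\eta}\le w_s$ for $\eta>0$.

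{\rm(c)} If $\tilde w_s$ corresponds to another obstacle $\tilde\Phi$, then $|w_s-\tilde w_s|\le\sup|\Phi-\tilde\Phi|$ on $\D\setminus A$.
\end{lemma}

\begin{proof}
For $w\in\mathcal F_s$, the function $w-s\Lambda$ extends subharmonically across $A$. The maximum principle on small discs bounds it above near $A$, uniformly in $w$. So the upper regularization of $w_s$ belongs to $\mathcal F_s$ and equals $w_s$, and $W_s$ is open. Each point of $W_s\setminus A$ is the center of a closed disc on which $\sup w_s<\inf\Phi$. Poisson modification on that disc shows that $w_s$ is harmonic there.

In $\D\setminus A$, the support of $\Delta w_s$ therefore lies in $\{w_s=\Phi\}$, and the restriction of $w_s$ to it is continuous. By the continuity principle \cite[Theorem 3.1.3]{Ransford}, a subharmonic function whose restriction to the support of its Riesz measure is continuous is itself continuous. This proves (a).

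Parts (b) and (c) follow by taking convex combinations of competitors, by adding $\eta\Lambda$ to a competitor, and by subtracting a constant from one.
\end{proof}

\begin{defn}
A disc $D$ with $\overline D\subset\D\setminus A$ \emph{contains a hole at time $s>0$} if $\partial D\subset W_s$ and $w_s$ is not harmonic in $D$. We then say that $(\Phi,A)$ \emph{has a hole}.
\end{defn}

The second condition means that the value of $w_s$ at the center of $D$ is smaller than its mean over $\partial D$. By Lemma \ref{basic}, \emph{both conditions persist under small changes of $s$ and uniformly small changes of $\Phi$}.

The next lemma will serve only to obtain an open set of gap points.

\begin{lemma}\label{strict}
If $D$ contains a hole at time $s$ and $0<\eta<s$, then $w_{s-\eta}+w_{s+\eta}<2w_s$ on $\partial D$.
\end{lemma}

\begin{proof}
Let $W$ be the component of $W_s$ containing $\partial D$. The function $e:=w_{s-\eta}+w_{s+\eta}-2w_s$ is nonpositive, and it is subharmonic on $W\setminus A$. Suppose that it vanishes at a point of $\partial D$. Then it vanishes on $W\setminus A$.

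Some point of $D\setminus\{0\}$ lies outside $W_s$, since otherwise $w_s$ would be harmonic in $D$ by the removable singularity theorem. As $\overline D\setminus\{0\}$ is connected, $\partial W$ meets $D\setminus\{0\}$. Take a point of $W$ very near such a boundary point, and let $D'$ be the largest disc in $W$ centered there. We obtain a point $x\in\partial D'\cap\partial W$ lying in $D\setminus\{0\}$. Then $w_s(x)=w_{s-\eta}(x)=\Phi(x)$ and $e(x)=0$, so $w_{s+\eta}(x)=\Phi(x)$.

By concavity, $d:=w_{s+\eta}-w_s\le\frac\eta s(w_s-\Phi)$. Thus $d\le0$ near $x$, and $d$ is negative and subharmonic on $D'$. Hopf's lemma gives $d\le-c\operatorname{dist}(\cdot,\partial D')$ on $D'$, with $c>0$. So the mean of $d$ over the circle $|u-x|=t$ is at most $-c't$ for small $t$, with $c'>0$. Since $w_{s+\eta}\le\Phi+d$ and $\Phi$ is differentiable at $x$, the sub-mean value inequality gives
$$
\Phi(x)=w_{s+\eta}(x)\le\Phi(x)+o(t)-c't,
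$$
a contradiction.
\end{proof}

We now produce holes in two ways. In the first, the flow from symmetrically placed sources encircles the origin before reaching it.

\begin{prop}\label{radial}
Let $0<a<1$ and $A=\{u:u^N=a^N\}$. Let $\Phi$ be a radial obstacle with $\Phi(0)=0$ and $\Phi(r)/r^N\to+\infty$ as $r\to0^+$. Then $(\Phi,A)$ has a hole.
\end{prop}

\begin{proof}
Being radial and subharmonic, $\Phi$ is nondecreasing in $|u|$, so $\Phi>0$ off the origin.

{\it Step 1. For each $s$ there is $C_s$ such that the oscillation of $w_s$ on the circle $|u|=r$ is at most $C_sr^N$, for $r\le a/2$.}

For $\tau\in\mathbb R$ and $|u|<a$, put $d(u):=w_s(e^{i\tau}u)-w_s(e^{-i\tau}u)$. If $d(u)>0$, then $w_s(e^{-i\tau}u)<\Phi(u)$. Hence $w_s$ is harmonic near $e^{-i\tau}u$, and $d$ is subharmonic near $u$. Likewise $-d$ is subharmonic where $d<0$. So the continuous function $|d|$ is subharmonic.

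The reflections in the lines $e^{ij\pi/N}\mathbb R$, $j\in\mathbb Z$, preserve $\Phi$ and $A$, hence $w_s$. So $d$ vanishes on these lines. They cut the disc $|u|<a/2$ into sectors, each of which is mapped onto a half of $\D$ by $\xi=(2u/a)^N$. In a half-disc, the harmonic measure of the semicircle at $\xi$ is at most $2|\xi|$. Therefore $|d(u)|\le2M|2u/a|^N$, where $M$ is the oscillation of $w_s$ on $|u|\le a/2$. Since $\tau$ is arbitrary, the claim follows.

{\it Step 2. If $w_s>0$ on a circle $|u|=r<a$, then $w_s(0)=0$.}

Indeed, replacing $w_s$ by $\max(w_s,0)$ inside the circle gives a member of $\mathcal F_s$.

{\it Step 3.} Let $s^*:=\sup\{s:w_s(0)=0\}$. For small $s$ we have $w_s\ge\Phi+s\Lambda>0$ on $|u|=a/2$, so $s^*>0$ by Step 2. For $a<R<1$, the maximum principle on $|u|<R$ gives $w_s(0)\le\Phi(R)+s\log(a/R)$, so $s^*<\infty$. By continuity, $w_{s^*}(0)=0$.

Choose $r\in(0,a/2)$ with $C_{s^*}r^N<\Phi(r)$, and let $D=\{|u|<r\}$. Suppose that $w_{s^*}=\Phi$ at some point of $\partial D$. By Step 1, $w_{s^*}>0$ on $\partial D$. The same then holds for some $s>s^*$, and Step 2 contradicts the definition of $s^*$. Therefore $\partial D\subset W_{s^*}$.

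It follows that $\partial D\subset W_s$ for $s=\theta s^*$, with $\theta<1$ close to $1$. By concavity, $w_s\ge\theta w_{s^*}+(1-\theta)\Phi$. So the mean of $w_s$ over $\partial D$ is at least
$$
\theta w_{s^*}(0)+(1-\theta)\Phi(r)>0\ge w_s(0),
$$
and $w_s$ is not harmonic in $D$.
\end{proof}

The second construction starts from the obstacle of the ball,
$$
\Phi_0(u):=-\tfrac12\log(1-|u|^2).
$$
It makes a hole in the neck which forms just after the flows from two sources have met.

\begin{prop}\label{neck}
Let $0<a<1$ and $A=\{a,-a\}$. There are real polynomials $P$ in $\re u$ and $\im u$, arbitrarily small in $C^2(\overline\D)$, such that $\Phi_0+P$ is an obstacle and $(\Phi_0+P,A)$ has a hole.
\end{prop}

\begin{proof}
Here $w_s$ and $W_s$ refer to $\Phi_0$. Note that $\Delta\Phi_0\ge2$ and that $\Phi_0\circ m_{\pm a}-\Phi_0$ is harmonic. Put $R_s:=\sqrt{s/(1+s)}$, so that $R_s\Phi_0'(R_s)=s$, and define
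$$
\kappa_s(t):=s\log(t/R_s)+\Phi_0(R_s)-\Phi_0(t)\quad\text{for }t<R_s,
$$
and $\kappa_s(t):=0$ for $t\ge R_s$. The function $k_s^\pm:=\kappa_s(|m_{\pm a}|)$ is $C^1$ away from $\pm a$. It is negative exactly on the disc $D_s^\pm:=\{|m_{\pm a}|<R_s\}$, and
\begin{equation}\label{lap}
\Delta k_s^\pm=2\pi s\,\delta_{\pm a}-\mathbf 1_{D_s^\pm}\Delta\Phi_0 .
\end{equation}
The maximum principle gives $w_s\le\Phi_0+k_s^\pm$ on $D_s^\pm$. Hence $D_s^+\cup D_s^-\subset W_s$.

At time $s_0:=a^2/(1-a^2)$ we have $R_{s_0}=a$, and the two discs are disjoint and tangent to the imaginary axis at $0$. For small $\eta>0$ put
$$
s:=s_0+\eta,\qquad r:=\frac{\sqrt\eta}{1+s},\qquad D:=\{|u|<r\},\qquad \mu:=-w_s(0).
$$
We have $r^2<R_s^2-a^2$, and $|m_{\pm a}(u)|^2\le a^2+|u|^2$ when $\pm\re u\ge0$. So $\overline D\subset W_s\setminus A$, and $\mu>0$.

{\it Step 1. We have $\mu=o(r^2)$ as $\eta\to0$.}

For $\rho>0$, let $h_\rho<0$ be the sum of the Green functions with poles $a$ and $-a$ of the slit plane $\Pi_\rho:=\C\setminus\{iy:y\in\mathbb R,\ |y|\ge\rho\}$. Since $\Pi_\rho=\rho\Pi_1$ and $\Pi_1$ is simply connected, $h_\rho(0)\to0$ as $\rho\to0$. Choose a smooth $\chi\ge0$ with compact support in $\D\cap\Pi_\rho$, equal to $1$ on a neighborhood of $\overline{D^+_{s_0}}\cup\overline{D^-_{s_0}}$. Consider
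$$
\Phi_0+k_{s_0}^++k_{s_0}^-+\eta\chi h_\rho .
$$
By \eqref{lap}, this function is subharmonic on that neighborhood. Elsewhere its Laplacian is at least $2-O(\eta)$. So it belongs to $\mathcal F_s$ for small $\eta$, and $\limsup_{\eta\to0}\mu/\eta\le|h_\rho(0)|$. Let $\rho\to0$.

{\it Step 2.} Fix a smooth $\chi_0$ with compact support in $\D$ and $0\le\chi_0\le1=\chi_0(0)$. Put $\tilde\Phi(u):=\Phi_0(u)-2\mu\chi_0(u/r)$. By Step 1, $\tilde\Phi-\Phi_0\to0$ in $C^2(\overline\D)$, so $\tilde\Phi$ is an obstacle for small $\eta$. Its envelope satisfies $\tilde w_s\le w_s<\Phi_0=\tilde\Phi$ on $\partial D$.

Suppose that $\tilde w_s$ is harmonic in $D$. On $\D\setminus A$, let $e:=w_s-\tilde w_s$, so that $0\le e\le2\mu$. At a point outside $D$ where $e>0$ we have $\tilde w_s<\tilde\Phi$, and $\tilde w_s$ is harmonic nearby. Thus $e$ is bounded and subharmonic on $\D\setminus A$. Outside $D$ we have $e\le-s\Lambda$, which tends to $0$ at $\partial\D$. Hence $e\equiv0$. But $e(0)\ge-\mu+2\mu>0$.

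So $D$ contains a hole for $\tilde\Phi$. It remains to approximate $\tilde\Phi-\Phi_0$ in $C^2(\overline\D)$ by a polynomial, closely enough for the hole to persist.
\end{proof}

\section{Examples in the bidisc and in arbitrary domains}\label{examples}

Two poles in the bidisc have no gap points, by \cite{KTZ}. Three poles can have them, because the Green function may be realized by an annulus. The function $F$ below is an exact counterpart of the product of the three lines joining the poles, which was used for estimates in \cite{MRST}.

\begin{thm}\label{bidisc}
Let $0<\beta<1$ and $S=\{(\beta,0),(0,\beta),(0,-\beta)\}\subset\D^2$. On the curve
$$
V:=\{z\in\D^2: z_1^2+z_2^2=\beta^2(1+z_1^2z_2^2)\}
$$
we have $G_S(z)=\log|z_1|+\frac12\log|m_\beta(z_1)|$. Every point of $V\setminus S$ is a gap point.
\end{thm}

\begin{proof}
The curve $V$ is smooth, and its equation can be written $z_2^2=m_{\beta^2}(z_1^2)$. Put
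$$
F(z):=\frac{z_1\left[(z_1-\beta)^2-z_2^2(1+\beta z_1)^2\right]}{2(1+\beta^2)} .
$$
Substituting for $z_2^2$ gives $F=-z_1^2m_\beta(z_1)$ on $\overline V$. Since
$$
|z_1-\beta|^2+|1+\beta z_1|^2=(1+\beta^2)(1+|z_1|^2),
$$
we have $|F|\le1$ on $\overline\D^2$. Equality requires that $|z_1|=|z_2|=1$ and that $(z_1-\beta)^2$ and $-z_2^2(1+\beta z_1)^2$ have the same argument. This determines $z_2^2$ in terms of $z_1$, and the value $m_{\beta^2}(z_1^2)$ does give equality. Therefore
\begin{equation}\label{peak}
\{z\in\overline\D^2:|F(z)|=1\}=\{|z_1|=1,\ z_2^2=m_{\beta^2}(z_1^2)\}.
\end{equation}

At each pole, two of the three factors $z_1$ and $z_1-\beta\pm z_2(1+\beta z_1)$ of $F$ vanish. So $U:=\frac12\log|F|$ belongs to $\mathcal G_S$. The zeros of $F|_V$ are the three poles, and each has order exactly two. Hence $G_S-U$ extends subharmonically to $V$, with upper limit at most $0$ as $|z_1|\to1$. It follows that $G_S=U$ on $V$.

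Suppose that $(f,B)$ is extremal at a point of $V\setminus S$. By Lemma \ref{schwarz}, $|F\circ f|=|B|^2$. So $f(\zeta)$ approaches the set \eqref{peak} as $|\zeta|\to1$. Thus $f_1$ is a Blaschke product of finite degree $d\ge1$, and $f_2^2=m_{\beta^2}(f_1^2)$ by the maximum principle. All zeros of $f_1-\beta$ and of $f_1+\beta$ then have even order. So $f_1$ has at least $d/2+d/2=d$ critical points in $\D$, counted with multiplicity, whereas a Blaschke product of degree $d$ has $d-1$. We conclude by Lemma \ref{compact}.
\end{proof}

For an arbitrary domain, we let a product set of four poles collapse, in the spirit of \cite{TT}.

\begin{thm}\label{four}
Let $\Omega\subset\C^n$ be a bounded domain containing $0$. For small $\eps>0$, let $S_\eps$ consist of the four points $(\pm\eps,\pm\eps,0,\dots,0)$, and let $z_\eps:=(0,\sqrt2\,\eps,0,\dots,0)$. Then, for every $k$,
$$
\lim_{\eps\to0}\big(\ell^k_{S_\eps}(z_\eps)-G_{S_\eps}(z_\eps)\big)=+\infty .
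$$
\end{thm}

\begin{proof}
Fix a small $R>0$. For $\eps<R/2$, the smooth curve $\{z_1^2+z_2^2=2\eps^2,\ |z_1|<R\}$ in the $(z_1,z_2)$-plane is relatively compact in $\Omega$ and contains $z_\eps$. On it, $z_1^2-\eps^2$ has simple zeros at the poles and no other zeros. The maximum principle for $G_{S_\eps}-\log|z_1^2-\eps^2|$ gives
$$
G_{S_\eps}(z_\eps)\le2\log\eps-\log(R^2-\eps^2).
$$

If the theorem fails, then along a sequence $\eps\to0$ there are pairs $(f,B)$, admissible at $z_\eps$, with $\deg B\le k$ and $|B(0)|\le C\eps^2$. Let $\zeta_j$ be the zeros of $B$, and let $\rho:=\min|\zeta_j|$. Then $\rho^k\le|B(0)|$, so $\rho\to0$. Along a subsequence,
$$
\frac{B(\rho\zeta)}{B(0)}=\prod_j\frac{1-\rho\zeta/\zeta_j}{1-\rho\bar\zeta_j\zeta}
$$
converges locally uniformly on $\C$ to a nonconstant polynomial $P$.

For $i=1,2$, the functions $h_i:=(f_i^2-\eps^2)/B$ are holomorphic on $\D$ and bounded uniformly in $\eps$, and $|h_i(0)|\ge1/C$. Hence $h_i(\rho\zeta)/h_i(0)\to1$, so that
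$$
\big(f_1(\rho\zeta)/\eps\big)^2\to1-P(\zeta),\qquad \big(f_2(\rho\zeta)/\eps\big)^2\to1+P(\zeta)
$$
locally uniformly. By Montel's theorem there are entire functions $g_1,g_2$, necessarily polynomials, with $g_1^2=1-P$ and $g_2^2=1+P$. Then $(g_1+ig_2)(g_1-ig_2)=2$. So $g_1$ and $g_2$ are constant, and so is $P$, a contradiction.
\end{proof}

\section{The main counterexample}\label{mcex}

Write $z=(u,v)\in\C\times\C^{n-1}$. To an obstacle $\Phi$ we associate the Hartogs domain
$$
\Omega_\Phi:=\{(u,v)\in\D\times\C^{n-1}:\log\|v\|+\Phi(u)<0\}.
$$
It is bounded and has the negative plurisubharmonic exhaustion $\max(|u|,\|v\|e^{\Phi(u)})-1$, so it is taut.

Steps 1 and 3 of the next proof adapt arguments of \cite{RWN}. We use Kiselman's minimum principle \cite{Kis} in the following form: if $g(u,\lambda)$ is plurisubharmonic on the pseudoconvex domain $\{(u,\lambda)\in\D\times\C:\re\lambda+\Phi(u)<0\}$ and does not depend on $\im\lambda$, then $\inf_\lambda g(u,\lambda)$ is subharmonic on $\D$ or identically $-\infty$.

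\begin{prop}\label{key}
If $(\Phi,A)$ has a hole, then the set of gap points for $S=A\times\{0\}$ in $\Omega_\Phi$ has nonempty interior.
\end{prop}

\begin{proof}
{\it Step 1. Supporting lines of the Green function.} For $\sigma>0$, the negative function
$$
U_\sigma(u,v):=\frac{\log\|v\|+w_\sigma(u)}{1+\sigma}
$$
belongs to $\mathcal G_S$. By unitary invariance, $G_S(u,v)=\gamma_u(\log\|v\|)$, where $\gamma_u$ is convex on $(-\infty,-\Phi(u))$. We claim that, for $u\notin A$,
$$
L_\sigma(x):=\frac{x+w_\sigma(u)}{1+\sigma}
$$
is the largest affine minorant of $\gamma_u$ with slope $t=1/(1+\sigma)$.

Put $\psi(u):=\inf_x(\gamma_u(x)-tx)$. We have $\psi\ge tw_\sigma$, because $G_S\ge U_\sigma$. By the minimum principle, $\psi$ is subharmonic. Letting $x\to-\Phi(u)$ gives $\psi\le t\Phi$. Taking $x=\log|u-a|$ gives $\psi(u)\le(1-t)\log|u-a|+O(1)$ near $a\in A$. Since $(1-t)/t=\sigma$, we get $\psi/t\in\mathcal F_\sigma$. Hence $\psi=tw_\sigma$, as claimed.

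{\it Step 2. The open set.} Choose $D$, $s$ and $\eta\in(0,s)$ so that $D$ contains a hole at all times in $[s-\eta,s+\eta]$. Let $\Gamma$ be an open annulus containing $\partial D$, relatively compact in $W_{s-\eta}\setminus A$. Define the open set
$$
\omega:=\{(u,v)\in\Omega_\Phi: u\in\Gamma,\ v\ne0,\ U_s>\max(U_{s-\eta},U_{s+\eta})\}.
$$

To see that $\omega\neq\emptyset$, fix $u\in\partial D$ and put
$$
c:=\frac{w_{s+\eta}(u)-w_{s-\eta}(u)}{2\eta}\le0,\qquad x:=(1+s)c-w_s(u).
$$
The concave function $\sigma\mapsto x+w_\sigma(u)-(1+\sigma)c$ vanishes at $s$. It is negative at $s\pm\eta$ by Lemma \ref{strict}, hence also at $0$, which gives $x+\Phi(u)<c\le0$. So if $\|v\|=e^x$, the point $(u,v)$ lies in $\Omega_\Phi$, and $U_{s\pm\eta}<c=U_s$ there.

Now fix any $z=(u,v)\in\omega$. Let $x_0:=\log\|v\|$, and let $t_0$ be the slope of a supporting line of $\gamma_u$ at $x_0$. Suppose that $t_0\ge1/(1+s-\eta)$. The line of slope $1/(1+s-\eta)$ through $(x_0,L_s(x_0))$ lies below $L_s$ for $x\le x_0$, and below the supporting line for $x\ge x_0$. It is thus a minorant of $\gamma_u$. By Step 1, $L_s(x_0)\le L_{s-\eta}(x_0)$, which contradicts $z\in\omega$. The case $t_0\le1/(1+s+\eta)$ is excluded in the same way, with the two half-lines exchanged. So $t_0=1/(1+\sigma)$ with $|\sigma-s|<\eta$, and by Step 1 the supporting line is $L_\sigma$. That is,
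$$
G_S(z)=U_\sigma(z).
$$

{\it Step 3. There is no extremal pair at $z$.} Suppose that $(f,B)$ is one, and write $f=(f_1,\hat f)$. By Lemma \ref{schwarz},
\begin{equation}\label{leaf}
\log\|\hat f\|+w_\sigma\circ f_1=(1+\sigma)\log|B| .
\end{equation}
Since $U_\sigma(z)<0$, the product $B$ has a zero. There $f_1$ takes a value in $A$, while $f_1(0)=u\notin A$. So $f_1$ is not constant.

Both terms on the left of \eqref{leaf} are subharmonic, so both are harmonic where $B\ne0$, in particular on $f_1^{-1}(\D\setminus A)$. It follows that $w_\sigma$ is harmonic in a punctured neighborhood of each point of $f_1(\D)\setminus A$ and, being continuous, in a full neighborhood. As $w_\sigma$ is not harmonic in $D$, the function $f_1$ \emph{omits some point $y\in D$}.

On the other hand, $\log\|\hat f\|<-\Phi\circ f_1$, so \eqref{leaf} gives
$$
(w_\sigma-\Phi)\circ f_1\ge(1+\sigma)\log|B| .
$$
The right hand side tends to $0$ at $\partial\D$, while $w_\sigma-\Phi$ has a negative maximum on $\overline\Gamma$. For $r$ close to $1$, the closed curve $\theta\mapsto f_1(re^{i\theta})$ therefore misses $\Gamma$. Its winding number about $f_1(0)\in\Gamma$ is positive, hence so is its winding number about the points of $\partial D$. So the curve cannot lie in $D$. Being connected and disjoint from $\partial D$, it lies outside $\overline D$. Then its winding number about $y$ is positive as well, and $f_1$ takes the value $y$. This is a contradiction.

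By Lemma \ref{compact}, every point of $\omega$ is a gap point.
\end{proof}

For $p,q\ge1$, consider the convex ellipsoid
$$
E_{p,q}:=\{(u,v)\in\C\times\C^{n-1}:|u|^p+\|v\|^q<1\}.
$$
Part (a) below contains the counterexample to Coman's conjecture ($N=2$, $1\le p<2$) and the answer to Thomas's question in the ball ($p=q=2$, $N\ge3$). Part (b) shows that the range is sharp. Its proof follows the method used in \cite{EZ} for two poles in the ball.

\begin{thm}\label{ellipsoid}
Let $n\ge2$, $p,q\ge1$, $0<a<1$, and $S=\{(u,0):u^N=a^N\}\subset E_{p,q}$.

{\rm(a)} If $N>p$, there is a nonempty open set on which $G_S<\ell_S^k$ for every $k$. In particular $G_S<\ell_S$ there.

{\rm(b)} If $N\le p$, then $G_S=\ell_S$ on $E_{p,q}$.
\end{thm}

\begin{proof}
(a) We have $E_{p,q}=\Omega_\Phi$ for the radial obstacle $\Phi(u)=-\frac1q\log(1-|u|^p)$, and $\Phi(r)\ge r^p/q$. Apply Propositions \ref{radial} and \ref{key}.

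(b) The map $\pi(u,v):=(u^N,v)$ sends $E_{p,q}$ onto the convex domain $E':=E_{p/N,q}$. Fix $z\notin S$. By Lempert's theorem for bounded convex domains (see \cite{JP}), there are $g=(g_1,\hat g)\in\mathcal O(\D,E')$, $F\in\mathcal O(E',\D)$ and $\alpha\ne\beta$ in $\D$ such that
$$
F\circ g=\mathrm{id},\qquad g(\alpha)=(a^N,0),\qquad g(\beta)=\pi(z).
$$
Since $\log|m_\alpha\circ F\circ\pi|\in\mathcal G_S$, it is enough to prove that $\ell_S(z)\le\log|m_\alpha(\beta)|$.

The function $g_1$ has at most one zero, counted with multiplicity. Otherwise $g_1=bh$ with $b$ a Blaschke product of degree two. The Schwarz--Pick inequality for $b$ is strict, so there is a holomorphic $\tilde b$ with $\sup|\tilde b|<1$ which agrees with $b$ at $\alpha$ and $\beta$. Almost all radial limits of $\tilde g:=(\tilde bh,\hat g)$ lie in the open convex set $E'$, so $\tilde g(\D)\subset E'$. Then $F\circ\tilde g$ fixes $\alpha$ and $\beta$, so it is the identity. Yet almost all its radial limits lie in $\D$, which is absurd.

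If $g_1$ has no zero, a suitable $N$-th root of $g_1$ lifts $g$ to a disc in $E_{p,q}$ which sends $\beta$ to $z$ and $\alpha$ to a pole. The required inequality follows, because $\ell_S\le\ell_{S'}$ whenever $\emptyset\ne S'\subset S$ \cite{NP}.

If $g_1$ has one zero, we may place it at $0$ and write $g_1(\zeta)=\zeta h(\zeta)^N$. The disc $\lambda\mapsto(\lambda h(\lambda^N),\hat g(\lambda^N))$ in $E_{p,q}$ sends the $N$-th roots $\alpha_1,\dots,\alpha_N$ of $\alpha$ onto $S$, and some $N$-th root $\lambda_0$ of $\beta$ to $z$. We conclude from $\prod_j|m_{\alpha_j}(\lambda_0)|=|m_\alpha(\beta)|$.
\end{proof}

The ellipsoids with $p<2$ do not have $C^2$ boundary, but the counterexample does not depend on this.

\begin{thm}\label{smooth}
Coman's conjecture fails for two equally weighted poles in strongly convex domains with real analytic boundary. More precisely, let $n\ge2$, $0<a<1$ and $S=\{(a,0),(-a,0)\}$. In each of the following domains there is a nonempty open set on which $G_S<\ell_S^k$ for every $k$:

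{\rm(a)} $\big\{\sqrt{\eps^2+(1-\eps^2)|u|^2}+\|v\|^2<1\big\}$, for all small $\eps>0$;

{\rm(b)} $\big\{|u|^2+e^{2P(u)}\|v\|^2<1\big\}$, for suitable real polynomials $P$, which can be taken arbitrarily small in $C^2(\overline\D)$.
\end{thm}

\begin{proof}
In both cases the defining function is real analytic, with positive definite real Hessian on $\overline\D\times\{\|v\|\le2\}$ (in (b), for small $P$).

(a) Let $\rho_\eps(u)$ denote the square root, so that $|u|\le\rho_\eps(u)\le|u|+\eps$ on $\D$. The domain is $\Omega_{\Psi_\eps}$, with $\Psi_\eps:=-\frac12\log(1-\rho_\eps)$. Since $1-\rho_\eps^2=(1-\eps^2)(1-|u|^2)$,
$$
0\le\Psi_\eps-\Psi_0=\frac12\log\frac{1+\rho_\eps}{(1-\eps^2)(1+|u|)}\le\frac12\log\frac1{1-\eps}.
$$
By Proposition \ref{radial}, $(\Psi_0,\{\pm a\})$ has a hole. The hole persists for small $\eps$, and Proposition \ref{key} applies.

(b) The domain is $\Omega_{\Phi_0+P}$. Apply Propositions \ref{neck} and \ref{key}.
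\end{proof}

Finally, the standard scaling method spreads these examples to other domains.

\begin{thm}\label{generic}
Let $n\ge2$ and $k\ge1$.

{\rm(a)} Let $N\ge2$. The bounded convex domains which contain a set $S$ of $N$ points with $\ell_S^k\not\equiv G_S$ form an open and dense set, for the Hausdorff distance, among all bounded convex domains in $\C^n$.

{\rm(b)} Let $N\ge3$. Every bounded domain in $\C^n$ with $C^2$ boundary contains a set $S$ of $N$ points with $\ell_S^k\not\equiv G_S$.
\end{thm}

The bounds on $N$ are optimal, by Lempert's theorem in (a), and by Coman's theorem for the ball in (b) when $k\ge2$.

\begin{proof}
(a) Openness follows from Proposition \ref{stable}. Write $z=(z',z_n)$ and put
$$
\varrho(z'):=|z_1|+\sum_{1<i<n}|z_i|^2,\qquad M:=\{\re z_n>\varrho(z')\}.
$$
The convex domain $M$ is the image of $E_{1,2}$ under the biholomorphic map
$$
z\mapsto\Big(\frac{z_1}{(1+z_n)^2},\frac{z_2}{1+z_n},\dots,\frac{z_{n-1}}{1+z_n},\frac{1-z_n}{1+z_n}\Big).
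$$
So $M$ is taut, and by Theorem \ref{ellipsoid} it has a gap point for some set of $N$ poles.

Let $\Omega$ be a bounded convex domain. We may assume that $0\in\partial\Omega$ and $\Omega\subset\{\re z_n>0\}$. Take $x_j\in\Omega$ with $x_j\to0$, and put
$$
\Omega_j:=\Omega\cap\big(x_j+\{\re z_n>\varrho(z')/j\}\big).
$$
Each compact subset of $\Omega$ eventually lies in these convex domains, so $\Omega_j\to\Omega$. For fixed $j$, an affine map sends $\Omega_j$ onto the intersection of $M$ with a convex neighborhood of $0$. The dilations $z\mapsto(t^2z_1,tz_2,\dots,tz_{n-1},t^2z_n)$ preserve $M$. As $t\to+\infty$, the images of that intersection eventually contain each compact subset of $M$. By Proposition \ref{stable} and biholomorphic invariance, $\Omega_j$ has the required property.

(b) Take a boundary point of $\Omega$ at maximal distance from the origin. After a translation and a unitary map, this point is $0$ and $\Omega\subset\{\re z_n>c\|z\|^2\}$ for some $c>0$. Near $0$, the domain is given by $\re z_n>h(z',\im z_n)$, where $h$ is of class $C^2$, $h(0)=0$ and $dh(0)=0$. Let $Q(z')\ge c\|z'\|^2$ be the quadratic part of $h(z',0)$.

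The images of $\Omega$ under $z\mapsto(jz',j^2z_n)$ lie in the taut domain $\{\re z_n>c\|z'\|^2\}$. Since $j^2h(z'/j,y/j^2)\to Q(z')$ locally uniformly, they converge, in the sense of Proposition \ref{stable}, to the convex domain $\{\re z_n>Q(z')\}$. Now $Q$ is the sum of a positive definite Hermitian form and the real part of a holomorphic quadratic form, so this limit is biholomorphic to the ball $E_{2,2}$. Theorem \ref{ellipsoid} and Proposition \ref{stable} complete the proof.
\end{proof}

\end{document}
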